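\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Rep}{\mathsf{Rep}\,}
\newcommand{\Mod}{\mathsf{Mod}\,}
\newcommand{\Vecc}{\mathsf{Vec}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
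\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Flatness in tensor categories via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Coulembier's theorem that a commutative Hopf algebra is faithfully flat over its Hopf subalgebras, in any symmetric tensor category which fibres over a maximally nilpotent and geometrically reductive one. The proof rests on a form of Cramer's rule in which the determinant is replaced by an identity in the group algebra of a symmetric group. It works over every field and in every tensor category of moderate growth. In the same generality it yields Nakayama's lemma and the characterisation of observable subgroups.
\end{abstract}

\maketitle

\section*{Introduction}

Over an algebraically closed field of characteristic zero, every symmetric tensor category of moderate growth fibres over supervector spaces \cite{De}. In characteristic $p$ the category $\Ver_{p^\infty}$ is conjectured to play this role \cite{BEO}, and this is now known for finite tensor categories \cite{CF, OAI}. To make use of such a fibre functor one needs commutative algebra in its target. For this purpose Coulembier \cite{Co1} introduced two conditions, maximal nilpotency ({\bf MN}) and geometric reductivity ({\bf GR}), both of which have since been verified for $\Ver_{p^\infty}$ \cite{Co3, CFNO}.

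The central result of \cite{Co1}, Theorem~6.3.1, concerns pretannakian categories over an algebraically closed field which have a tensor functor to an {\bf MN} and {\bf GR} category. It states that commutative Hopf algebras in such a category are faithfully flat over their Hopf subalgebras. The proof uses a theory of prime spectra and localisation, Nakayama's lemma (Theorem~6.1.5 there), the injectivity of surjective endomorphisms of free modules (Theorem~6.2.2), a reduction to finite type, and the classical theorem for vector spaces \cite{Ta1}. It is modelled on Zubkov's proof for superalgebras \cite{Zu}. The other main result of \cite{Co1}, Theorem~A.1.1, characterises the observable subgroups of ordinary affine group schemes, extending \cite{BBHM}. It is proved with quotient schemes, a route continued for tensor categories in \cite{Co2, CS1}. Recently, Coulembier and Sherman showed that, under the hypotheses of Theorem~6.3.1, all modules over a simple commutative algebra are flat \cite[Theorem~A]{CS2}. They obtain this together with a structure theory for simple algebras.

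In this paper we derive all the theorems just quoted from \cite{Co1} from one computation, and we use none of the tools listed above to prove faithful flatness. Let $f$ be a matrix over a commutative ring and let $\delta$ be a non-zero minor of the largest possible size. Cramer's rule gives a matrix $h$ with $\delta f=fhf$, and this shows that $\delta$ annihilates $\Tor_1(\mathrm{coker}f,-)$. Minors are not available in a general tensor category. However, the same formula results from \emph{any} non-zero $a\in kS_m$ with $a\circ f^{\otimes m}=0$ and $m$ minimal, by separating the permutations which fix $m$ from the others. Over a simple algebra $\delta$ generates the unit ideal, so all modules are flat. Since a Hopf subalgebra is simple as an algebra in the category of comodules, faithful flatness follows.

The argument needs only that such elements $a$ exist. It therefore applies over any field, without {\bf GR}, and to all categories of moderate growth, with no appeal to the conjecture of \cite{BEO}.

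Several ingredients have precedents. Applying simplicity to an equivariant ideal which detects flatness is the idea of the Fitting ideal argument for ordinary Hopf modules, see the introduction of \cite{Sk}. Flatness of ordinary commutative Hopf algebras over coideal subalgebras is due to Masuoka and Wigner \cite{MW}. Expanding an element of $kS_m$ along one strand is familiar from the work of Razmyslov and Procesi on trace identities \cite{Ra, Pr}. The relation between identities in $kS_m$ and moderate growth is studied in \cite{De} and \cite[\S 4]{CEO}, and O'Sullivan used such identities in characteristic zero to construct abelian hulls \cite{OS}. As far as we know, Proposition~\ref{PropCramer} and its use here are new.

Section~\ref{SecPrel} fixes terminology. In Section~\ref{SecId} we show that the required identities exist and establish Cramer's rule. In Section~\ref{SecHer} we prove the main result, Theorem~\ref{ThmMain}. Section~\ref{SecObs} deduces the theorem on observable subgroups, and Appendix~\ref{App} adds the geometric criterion for ordinary algebraic groups. No result of \cite{Co1} is used in the proofs.

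\section{Preliminaries}\label{SecPrel}

The field $k$ is arbitrary throughout.

\subsection{Tensor categories}

\subsubsection{}
A {\bf pretannakian category} is an essentially small $k$-linear abelian rigid symmetric monoidal category with $\End(\unit)=k$, in which all objects have finite length. It has {\bf moderate growth} if the length $\ell(X^{\otimes n})$ grows at most exponentially in $n$, for each object $X$. A {\bf tensor functor} is a $k$-linear exact symmetric monoidal functor, and we extend it cocontinuously to ind-completions.

The letters $\cC$ and $\cD$ denote pretannakian categories. We use the following standard facts, see \cite{DM, EGNO}. The object $\unit$ is simple. Tensor functors are faithful, and so is tensoring with a non-zero ind-object. Tensor products and filtered colimits in $\Ind\cC$ are exact. Each ind-object is the directed union of its subobjects in $\cC$.

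\subsubsection{}\label{SecMod}
An {\bf algebra} is a commutative algebra in $\Ind\cC$. It is {\bf simple} if it is non-zero and has no ideals other than $0$ and itself. The modules over an algebra $B$ in $\Ind \cC$ form a symmetric monoidal category $(\Mod B,\otimes_B)$. A module $M$ is {\bf flat} if $M\otimes_B-$ is exact, and {\bf faithfully flat} if this functor is also faithful. The modules $X_B:=B\otimes X$ with $X\in\Ind\cC$ are flat and every module is a quotient of one, so $\Tor^B$ is defined and has the usual properties.

We call $X_B$ {\bf free} when $X\in\cC$. Free modules are rigid, and their quotients are the {\bf finitely generated} modules. Every module $M$ is a filtered colimit of cokernels of morphisms between free modules. To see this, take a presentation $X_B\to Y_B\to M\to 0$ with $X,Y\in\Ind\cC$, and consider the pairs of subobjects $X'\subset X$, $Y'\subset Y$ in $\cC$ such that $X'_B$ maps into $Y'_B$.

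\subsection{Affine group schemes}

\subsubsection{}
Let $(A,\mu,\eta,\Delta,\varepsilon,S)$ be a commutative Hopf algebra in $\Ind\cC$. It represents a group-valued functor $G$ on algebras, an {\bf affine group scheme} in $\cC$, and we write $A=\cO(G)$. The left $A$-comodules in $\cC$ form a pretannakian category $\Rep G$, with a forgetful tensor functor to $\cC$.

The category $\Ind\Rep G$ consists of all left $A$-comodules $(M,\rho)$ in $\Ind\cC$. Indeed, for $\cC\ni Y\subset M$ the preimage $\rho^{-1}(A\otimes Y)$ is a subcomodule contained in $Y$, and these preimages exhaust $M$.

A {\bf coideal subalgebra} is a subalgebra $B\subset A$ with $\Delta(B)\subset A\otimes B$. In other words, it is a subalgebra of $A$ in $\Ind\Rep G$.

\begin{lemma}\label{LemSimple}
Every Hopf subalgebra $B\subset \cO(G)$, including $\cO(G)$ itself, is simple as an algebra in $\Ind\Rep G$.
\end{lemma}
\begin{proof}
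Let $J\neq0$ be an ideal of $B$ with $\Delta(J)\subset \cO(G)\otimes J$. Since also $\Delta(J)\subset B\otimes B$, we have $\Delta(J)\subset B\otimes J$. From $(\id\otimes\varepsilon)\circ\Delta=\id$ we get $\varepsilon(J)\neq 0$, so $\varepsilon(J)=\unit$. The morphism $\eta\circ\varepsilon=\mu\circ(S\otimes\id)\circ\Delta$ maps $J$ into $BJ=J$. Hence $J$ contains the unit.
\end{proof}

\section{Identities and Cramer's rule}\label{SecId}

\subsection{Existence of identities}

The symmetric group $S_n$ acts on $X^{\otimes n}$ through the braiding. An {\bf identity} of degree $n$ for $X$ is a non-zero element of $kS_n$ which acts as zero on $X^{\otimes n}$. Necessarily $n\geq1$. We work with two conditions on $\cC$.
\begin{enumerate}
\item[{\bf (Id)}] Every object of $\cC$ has an identity.
\item[{\bf (MN1)}] Every simple object $L\not\simeq\unit$ has $\Sym^mL=0$ for some $m$.
\end{enumerate}
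The second is part of the definition of {\bf MN} in \cite[\S 3.2]{Co1}. The rest of that definition, and {\bf GR}, will play no role.

\begin{prop}\label{PropId}
The category $\cC$ satisfies {\bf (Id)} in each of the following cases:
\begin{enumerate}
\item $\cC$ has moderate growth;
\item $\cC$ satisfies {\bf (MN1)};
\item $\cC$ has a tensor functor to a category which satisfies {\bf (Id)}.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1), we have $\dim\End(X^{\otimes n})\le\ell((X\otimes X^\vee)^{\otimes n})<n!$ for large $n$. Case (3) holds because tensor functors are faithful.

In case (2) we use induction on the length of $X$, the case $X=0$ being trivial. Choose a simple $L\subset X$ and an identity $u\in kS_r$ for $X/L$. Put $e_j=\sum_{\sigma\in S_j}\chi(\sigma)\sigma$, where $\chi$ is the sign character if $L\simeq\unit$ and the trivial character otherwise. Some $e_m$ is an identity for $L$. In the first case we take $m=2$, and in the second we use that the action of $e_m$ factors through $\Sym^mL$.

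Set $s=rm$ and arrange the factors of $X^{\otimes rs}$ in $r$ rows and $s$ columns. Let $c\in kS_{rs}$ be the product of one copy of $u$ for each column, and $e$ the product of one copy of $e_s$ for each row. The row and column subgroups intersect trivially, so $ec\neq0$.

Now $u$ maps $X^{\otimes r}$ into the kernel of $X^{\otimes r}\to(X/L)^{\otimes r}$, which is $\sum_i X^{\otimes i}\otimes L\otimes X^{\otimes (r-1-i)}$. So the image of $c$ lies in a sum of tensor products of copies of $X$ and $L$, each having a factor $L$ in every column. In such a product some row contains at least $m$ factors $L$. The element $e$ is a left multiple of the copy of $e_m$ on $m$ of these positions, so it kills the product. Thus $ec$ is an identity for $X$.
\end{proof}

\subsection{Cramer's rule}
Fix an algebra $B$. In this subsection, tensor products and duals are taken in $\Mod B$.

\subsubsection{}\label{SecSetup}
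Let $f:P\to Q$ be a morphism of free modules, let $n\ge0$, and put $T=(Q^{\otimes n})^\vee\otimes P^{\otimes n}$. Duality gives a bijection
$$\Hom_B(P^{\otimes n}\otimes U,\,Q^{\otimes n}\otimes V)\;\simeq\;\Hom_B(T\otimes U,\,V),$$
natural in $U$ and $V$, which we call transposition. For $a=\sum_\sigma a_\sigma\sigma\in kS_{n+1}$, let $a'=\sum_{\sigma\in S_n}a_\sigma\sigma$ be the part which fixes $n+1$. We write
$$\delta:\;T\to B$$
for the transpose of $a'\circ f^{\otimes n}:P^{\otimes n}\to Q^{\otimes n}$. If $\cC=\Vecc$ and $a$ is the antisymmetriser, the image of $\delta$ is the ideal of $n\times n$ minors of $f$.

\begin{lemma}\label{LemExp}
There is a morphism $h:T\otimes Q\to P$ for which the transpose of $a\circ(f^{\otimes n}\otimes Q)$ is
$$\delta\otimes Q-f\circ h\,:\;T\otimes Q\to Q.$$
\end{lemma}
\begin{proof}
The permutations in $S_n$ contribute $(a'\circ f^{\otimes n})\otimes Q$. Any other $\sigma\in S_{n+1}$ moves one of the first $n$ factors to the last place. By naturality of the braiding, the copy of $f$ on that factor can be applied after $\sigma$, so $\sigma\circ(f^{\otimes n}\otimes Q)$ factors through $Q^{\otimes n}\otimes f$. Hence
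$$a\circ(f^{\otimes n}\otimes Q)\;=\;(a'\circ f^{\otimes n})\otimes Q\;-\;(Q^{\otimes n}\otimes f)\circ g$$
for some $g:P^{\otimes n}\otimes Q\to Q^{\otimes n}\otimes P$. Let $h$ be the transpose of $g$.
\end{proof}

\begin{prop}\label{PropCramer}
Suppose that $\cC$ satisfies {\bf (Id)} and $B\neq0$. For every morphism $f:P\to Q$ of free modules there are a free module $T$, a \emph{non-zero} $\delta:T\to B$ and a morphism $h:T\otimes Q\to P$ with
\begin{equation}\label{EqCramer}
(\delta\otimes Q)\circ(T\otimes f)\;=\;f\circ h\circ(T\otimes f).
\end{equation}
\end{prop}
\begin{proof}
Write $Q=X_B$. An identity $a\in kS_m$ for $X$ satisfies $a\circ f^{\otimes m}=0$. Among all non-zero $a\in kS_m$ with this last property, choose one with $m$ minimal. As $B\neq0$, we can write $m=n+1$ with $n\geq0$. After multiplying $a$ on the left by a permutation, we may assume that $a_1\neq0$. Then $a'\neq0$, so minimality gives $a'\circ f^{\otimes n}\neq0$, that is, $\delta\neq0$. By Lemma~\ref{LemExp}, equation~\eqref{EqCramer} is the transpose of $a\circ f^{\otimes (n+1)}=0$.
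\end{proof}

\begin{lemma}\label{LemKill}
Let $P,Q,T$ be free, let $f,\delta,h$ satisfy \eqref{EqCramer}, and let $M$ be the cokernel of $f$. For every inclusion of modules $L'\subset L$, the ideal $\im\delta$ annihilates the kernel of $M\otimes L'\to M\otimes L$.
\end{lemma}
\begin{proof}
Since $Q$ is flat, $Q\otimes L'\subset Q\otimes L$. Let $R$ and $R'$ be the images of $f\otimes L$ and $f\otimes L'$. The kernel in question is $E/R'$, where $E=R\cap(Q\otimes L')$. By \eqref{EqCramer}, the morphisms
$$\delta\otimes Q\otimes L,\;\;(f\circ h)\otimes L\;:\;\;T\otimes Q\otimes L\to Q\otimes L$$
agree on $T\otimes R$. The second maps $T\otimes Q\otimes L'$ into $R'$. So the first maps $T\otimes E$ into $R'$.
\end{proof}

\section{The hereditary properties}\label{SecHer}

\subsection{The main theorem}
We keep the names which \cite[\S 6]{Co1} gives to the following statements about $\cC$.
\begin{enumerate}
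\item[{\bf (Hopf)}] Commutative Hopf algebras in $\Ind\cC$ are faithfully flat over their Hopf subalgebras.
\item[{\bf (Nak)}] If $N$ is a finitely generated module over an algebra $A$, and $I$ is an ideal with $IN=N$, then $\Ann_A(N)+I=A$.
\item[{\bf (Free)}] Epimorphic endomorphisms of free modules are invertible.
\end{enumerate}

\begin{theorem}\label{ThmMain}
Let $\cC$ be a pretannakian category over any field. Suppose that $\cC$ has moderate growth, or has a tensor functor to a pretannakian category satisfying {\bf (MN1)}, for example to an {\bf MN} and {\bf GR} one. Then {\bf (Hopf)}, {\bf (Nak)} and {\bf (Free)} hold in $\cC$.
\end{theorem}

By Proposition~\ref{PropId} such a category satisfies {\bf (Id)}, and this is all that the next two subsections use.

\subsection{The Hopf property}

\begin{theorem}\label{ThmFlat}
Let $F:\cD\to\cC$ be a tensor functor, where $\cD$ satisfies {\bf (Id)}. Let $B\subset A$ be algebras in $\Ind\cD$, with $A$ simple. Then $FM$ is flat over $FB$ for every $A$-module $M$ in $\Ind\cD$.
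\end{theorem}
\begin{proof}
As in \ref{SecMod}, write the $B$-module $M$ as a filtered colimit of cokernels $M_i$ of morphisms $f_i$ between free $B$-modules. Proposition~\ref{PropCramer}, applied to $f_i$ in $\cD$, gives a non-zero ideal $\fd_i=\im\delta_i$ of $B$. Since $A$ is simple, $A\fd_i=A$.

Take $FB$-modules $L'\subset L$ in $\Ind\cC$. The kernel $K$ of $FM\otimes_{FB}L'\to FM\otimes_{FB}L$ is an $FA$-module, and it is the colimit of the corresponding kernels $K_i$ for the modules $M_i$. The functor $F$ preserves equation~\eqref{EqCramer}, so $F\fd_i$ annihilates $K_i$ by Lemma~\ref{LemKill}. The image of $K_i$ in $K$ is then annihilated by $F(A\fd_i)=FA$, and so it is zero. Hence $K=0$.
\end{proof}

\begin{proof}[Proof of {\bf (Hopf)}]
Let $B$ be a Hopf subalgebra of $A=\cO(G)$. The category $\Rep G$ inherits {\bf (Id)} from $\cC$, and $B$ is simple in $\Ind\Rep G$ by Lemma~\ref{LemSimple}. Apply Theorem~\ref{ThmFlat} to the forgetful functor and the inclusion $B\subset B$. It shows that $A$ and $A/B$ are flat $B$-modules in $\Ind\cC$. For every $B$-module $L$ we thus have $\Tor_1^B(A/B,L)=0$, so $L\to A\otimes_BL$ is a monomorphism. The exact functor $A\otimes_B-$ is therefore faithful.
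\end{proof}

\begin{corollary}\label{CorFlat}
Suppose that $\cC$ satisfies {\bf (Id)}.
\begin{enumerate}
\item All modules over a simple algebra are flat.
\item A commutative Hopf algebra is flat over each of its coideal subalgebras.
\end{enumerate}
\end{corollary}
\begin{proof}
In Theorem~\ref{ThmFlat}, take $F$ to be the identity and $B=A$ for (1). For (2), take the forgetful functor on $\Rep G$ and $M=A=\cO(G)$, which is simple by Lemma~\ref{LemSimple}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Corollary~\ref{CorFlat}(1) extends the flatness statement in \cite[Theorem~A(1)]{CS2} to all categories of moderate growth, as anticipated there. It is false for general pretannakian categories, by \cite[Proposition~4.6]{CS2}.
\item The proof of \cite[Theorem~6.3.1]{Co1} uses a section in $\Ind\cC$ of $A\to A/AB^+$, where $B^+=B\cap\ker\varepsilon$. The proof above needs no such section, and one need not exist when $\cC$ is not semisimple. For an example, take $A=\Sym X$ with $X$ primitive, and let $B$ be generated by a subobject of $X$ which is not a direct summand.
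\end{enumerate}
\end{remark}

\subsection{The Nakayama and free properties}

\begin{proof}[Proof of {\bf (Nak)}]
Write $N=Q/K$ with $Q=X_A$ free. As $IN=N$, the morphism $K\to Q/IQ$ is an epimorphism. Since $X$ has finite length, we can choose $\cC\ni Y\subset K$ such that the induced morphism $f:Y_A\to Q$ is an epimorphism modulo $I$. Let $a\in kS_{n+1}$ be an identity for $X$ of least degree. As before, we may assume that $a_1\neq 0$. Lemma~\ref{LemExp} gives $\delta\otimes_AQ=f\circ h$, so $(\im\delta)Q\subset K$ and $\im\delta\subset\Ann_A(N)$.

It remains to show that $\delta$ is an epimorphism modulo $I$. By minimality, $a'$ is non-zero on $X^{\otimes n}$. Its transpose $\tau:(X^{\otimes n})^\vee\otimes X^{\otimes n}\to\unit$ is therefore an epimorphism. In $\Mod A$ we have $\delta=\tau_A\circ(\id\otimes f^{\otimes n})$, and both factors are epimorphisms modulo $I$.
\end{proof}

\begin{proof}[Proof of {\bf (Free)}]
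We use the classical argument of Vasconcelos \cite{Va}. Let $\phi$ be an epimorphic endomorphism of a finitely generated $A$-module $N$. Regard $N$ as a module over $A[t]=A\otimes k[t]$, with $t$ acting by $\phi$. By {\bf (Nak)}, $\Ann_{A[t]}(N)+(t)=A[t]$. Both summands annihilate $\ker\phi$, so $\ker\phi=0$.
\end{proof}

\subsection{The Hilbert basis property}
One more property is treated in \cite[\S 6]{Co1}: if $\cC$ has a tensor functor to a category satisfying {\bf (MN1)}, then a finitely generated module $M$ over a finitely generated algebra $A$ is noetherian. This is independent of the above, and we do not claim it for all categories of moderate growth. For completeness we recall the short argument of \cite[\S 6.4]{Co1}.

Tensor functors preserve finite generation and strict inclusions, so we may assume {\bf (MN1)} in $\cC$. Let $X,Y\in\cC$ generate $A$ and $M$. Placing $Y$ in degree $0$ and the $i$-th term of a composition series of $X$ in degree $\le i$ defines exhaustive ascending filtrations on $A$ and $M$. It suffices to show that $\gr M$, a quotient of $\Sym(\gr X)\otimes Y$, is noetherian. By {\bf (MN1)}, $\Sym(\gr X)\simeq R\otimes E$ with $E\in\cC$ and $R$ a polynomial ring over $k$ in finitely many variables. So it is enough that $R\otimes L$ be a noetherian $R$-module for simple $L$. This holds because $\Hom(L,-)$ embeds its poset of submodules into that of the finite $R$-module $R\otimes\End(L)$.

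\section{Observable subgroups}\label{SecObs}

Let $G$ be an affine group scheme in $\cC$ and put $A=\cO(G)$.

\subsection{Subgroups and induction}

\subsubsection{}
A {\bf subgroup} $H<G$ is given by a quotient Hopf algebra $\cO(H)$ of $A$. Restriction of comodules has a right adjoint, the cotensor product
$$\Ind_H^GW\;=\;A\,\square\, W\;:=\;\mathrm{Eq}\big(A\otimes W\rightrightarrows A\otimes\cO(H)\otimes W\big),$$
with counit induced by $\varepsilon$. The object $A^H:=\Ind^G_H\unit$ of right $H$-invariants is a coideal subalgebra. For $X\in\Rep G$ and a morphism $\nu:\unit\to X$ in $\cC$, the {\bf stabiliser} $G_\nu$ is the largest subgroup for which $\nu$ is equivariant.

\subsubsection{}\label{SecGB}
As in \cite{Ta2}, we attach a subgroup to each coideal subalgebra $B\subset A$. For an algebra $R$, let $G_B(R)$ be the set of $z\in G(R)$ whose restriction to $B$ equals that of the neutral element. This functor is represented by $A/AB^+$. Since $\Delta(B)\subset A\otimes B$, the restriction to $B$ of a product $xy$ in $G(R)$ depends only on $x$ and $y|_B$. Hence
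$$y|_B=y'|_B\quad\Leftrightarrow\quad y^{-1}y'\in G_B(R).$$
It follows that $G_B$ is a subgroup, and that a subgroup $H$ satisfies $H<G_B$ if and only if $B\subset A^H$. It also follows that $(y,z)\mapsto(y,yz)$ identifies $G\times G_B$ with the functor of pairs $(y,y')$ that agree on $B$. This gives an isomorphism
\begin{equation}\label{EqGal}
A\otimes_BA\;\simeq\;A\otimes\cO(G_B)
\end{equation}
of right $\cO(G_B)$-comodules, for the coactions on the second factors.

\subsection{The observability theorem}
The next theorem shows that {\bf (Id)} implies the property called {\bf (Obs)} in \cite[\S 7.5]{Co1}. The formal steps in the proof follow that paper, but Corollary~\ref{CorFlat}(2) replaces the use of quotient schemes.

\begin{theorem}\label{ThmObs}
Suppose that $\cC$ satisfies {\bf (Id)}, and let $H<G$.
\begin{enumerate}
\item The following are equivalent, and when they hold $H$ is called {\bf observable}:
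\begin{enumerate}
\item every object of $\Rep H$ embeds in the restriction of an object of $\Rep G$;
\item $\Ind_H^G$ is faithful;
\item $H$ is an intersection of stabilisers;
\item $H$ is the equaliser of two homomorphisms of affine group schemes $G\rightrightarrows K$;
\item $H=G_B$ for a coideal subalgebra $B$;
\item $H=G_B$ for $B=A^H$.
\end{enumerate}
\item There is exactly one observable $H'<G$ containing $H$ for which $H\to H'$ is an epimorphism of affine group schemes, namely $H'=G_B$ for $B=A^H$.
\end{enumerate}
\end{theorem}
\begin{proof}
(e)$\Rightarrow$(b). Since $B\subset A^H$, the equaliser defining $\Ind^G_HW$ is one of $B$-modules. By Corollary~\ref{CorFlat}(2) and \eqref{EqGal}, we have natural isomorphisms
$$A\otimes_B\Ind_H^GW\;\simeq\;(A\otimes_BA)\,\square\,W\;\simeq\;(A\otimes\cO(H))\,\square\,W\;\simeq\;A\otimes W.$$
The right-hand side is a faithful functor of $W$, so $\Ind^G_H$ is faithful.

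(b)$\Rightarrow$(a). The counit $\Ind^G_HW\to W$ of an adjunction with faithful right adjoint is an epimorphism. So every $W\in\Rep H$ is a quotient of an object of $\Rep G$. This is equivalent to (a) by duality.

Now let $H$ be arbitrary, and put $B=A^H$ and $H'=G_B$. By \ref{SecGB}, we have $H<H'$ and $A^{H'}=A^H$. By adjunction, $\Hom_{H'}(X,\unit)=\Hom_H(X,\unit)$ for all $X\in\Rep G$. By the two implications just proved, every $W\in\Rep H'$ is a quotient of such an $X$, and therefore $\Hom_{H'}(W,\unit)=\Hom_H(W,\unit)$. Using duals and passing to unions, we obtain:
\begin{equation}\label{EqFull}
\text{every $H$-equivariant morphism between objects of $\Ind\Rep H'$ is $H'$-equivariant.}
\end{equation}
Suppose that $u,v:H'\to K$ agree on $H$. Applying \eqref{EqFull} to the identity of $\cO(K)$ shows that the coactions $(u^\ast\otimes\id)\circ\Delta$ and $(v^\ast\otimes\id)\circ\Delta$ on $\cO(K)$ coincide. Composing with $\id\otimes\varepsilon$ gives $u=v$. So $H\to H'$ is an epimorphism.

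(a)$\Rightarrow$(f). The kernel $J$ of $\cO(H')\to\cO(H)$ is a proper ideal and an $H$-subrepresentation. By the dual form of (a), it is a sum of images of $H$-equivariant morphisms $X\to\cO(H')$ with $X\in\Rep G$. By \eqref{EqFull} it is an $H'$-subrepresentation. So $J=0$ by Lemma~\ref{LemSimple}.

(f)$\Rightarrow$(e) is trivial.

(e)$\Rightarrow$(c). The algebra $B$ is the union of its subobjects $X\in\Rep G$. A subgroup lies in $G_B$ if and only if each $\varepsilon|_X:X\to\unit$ is equivariant for it. So $G_B$ is the intersection of the stabilisers of the dual morphisms $\unit\to X^\vee$.

(c)$\Rightarrow$(d). For $\nu:\unit\to X$, the group $G$ acts on the additive group $\mathbb{A}_X:R\mapsto\Hom(\unit,R\otimes X)$, which is represented by $\Sym X^\vee$. The stabiliser $G_\nu$ is the equaliser of the inclusion $G\to G\ltimes\mathbb{A}_X$ and its conjugate by $\nu$. An intersection of equalisers is the equaliser of the two morphisms to the product of the targets.

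(d)$\Rightarrow$(f). As $H\to H'$ is an epimorphism, every equaliser which contains $H$ contains $H'$.

This proves (1) and the existence in (2). If $H''$ also has the properties in (2), the last argument gives both $H'<H''$ and $H''<H'$.
\end{proof}

\appendix

\section{Ordinary algebraic groups}\label{App}

\subsection{Quasi-affine quotients}
For $\cC=\Vecc$, Theorem~\ref{ThmObs} contains all of \cite[Theorem~A.1.1]{Co1} except the following criterion, which also follows from flatness.

\begin{prop}
Let $G$ be an affine group scheme of finite type over $k$. A subgroup $H<G$ is observable if and only if the fppf quotient $G/H$ is a quasi-affine scheme.
\end{prop}
\begin{proof}
Put $A=\cO(G)$. If $G/H$ is quasi-affine, then the canonical morphism from $G/H$ to the spectrum of $\cO(G/H)=A^H$ is an open immersion. So $H$ is the fibre of $G\to\Spec A^H$ through the neutral element, which is condition (f) of Theorem~\ref{ThmObs}.

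Conversely, let $H=G_B$. As $A$ is noetherian, the ideal $AB^+$ is unchanged if we replace $B$ by the subalgebra generated by a sufficiently large finite dimensional subcomodule. So we may assume that $B$ is finitely generated. By Corollary~\ref{CorFlat}(2), $G\to\Spec B$ is a flat morphism of schemes of finite type over $k$, and therefore has open image $U$. Then $G\to U$ is an fppf cover, and $G\times_UG\simeq G\times H$ by \eqref{EqGal}. Hence $G/H\simeq U$ is quasi-affine.
\end{proof}

\end{document}
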